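\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\conv}{\operatorname{conv}}

\title{Homotopy minors of $2$-complexes in $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1957, Papakyriakopoulos proved Dehn's lemma: a singular disc in a $3$-manifold whose singularities avoid its boundary can be replaced by an embedded disc. We prove a theorem of this kind for all finite $2$-complexes. If a piecewise linear map from a $2$-complex to an orientable $3$-manifold identifies two points only when they lie in the same dual cell, then the complex embeds. Equivalently, embeddability is closed under `homotopy minors', an analogue of graph minors in which the branch sets may have arbitrary topology. Nothing is assumed about the fundamental group or the link graphs, and the statement is false in $\R^4$.

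As an application, we show that a locally $2$-connected complex embeds in $\R^3$ if and only if it has a map to $\R^3$ that is nonsingular on a small disc in each face and has a left homotopy inverse on the rest.
\end{abstract}

\section{Introduction}

Planarity is closed under minors, and the theorems of Wagner and Whitney characterise it by excluded minors and by dual matroids. Carmesin proved analogues of both characterisations for simply connected $2$-complexes in $\R^3$ \cite{Car,CarIV}. Turner \cite{Tur} studied graphic matroids with connectivity constraints, which arise when the matroid criterion is taken beyond the simply connected case. A dual matroid records only homology, and it cannot tell the $3$-sphere from a homology sphere \cite{CarIV}. In this paper we use fundamental groups instead, and obtain a minor theorem for all $2$-complexes.

Complexes are finite, $3$-manifolds are orientable, and maps and embeddings are piecewise linear. Throughout, $M$ is a $3$-manifold without boundary.

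Let $C$ be a simplicial complex of dimension at most two. The \emph{dual cell} of a simplex $\sigma$ is the union of the open simplices of the barycentric subdivision that correspond to chains with least element $\sigma$. The dual cells partition $C$. The dual cell of a face is its barycentre, that of an edge is a star without its tips, and that of a vertex is an open cone over its link.

\begin{dfn}
We say that $C$ is a \emph{homotopy minor} of a complex $X$ if there is a map $f\colon C\to X$ under which distinct dual cells have disjoint images.
\end{dfn}

For graphs, this is essentially the usual minor relation, with the dual cells of the vertices going to the branch sets. The usual proof that minors preserve planarity contracts the branch sets. That argument has the following form in all dimensions.

\begin{thm}[{Melikhov \cite[Theorem 1.17(a)]{Mel}}]\label{thm:mel}
Let $P\to Q$ be a surjective map of compact polyhedra all of whose fibres are collapsible. If $P$ embeds in a manifold, then $Q$ embeds in that manifold.
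\end{thm}

Melikhov also allows contractible fibres when the codimension is at least three. Other minor relations for complexes are due to Nevo \cite{Nev}, Wagner \cite{Wag} and Carmesin \cite{Car}.

In a homotopy minor, the branch sets cannot in general be contracted. For instance, a face may loop around its neighbours along a cycle of edges, and so form a tube through which distant parts of the complex pass. The map then does not even specify a cyclic order of the faces at an edge. Our first main result is that an embedding exists all the same.

\begin{thm}\label{thm:main}
If a complex $X$ embeds in $M$, then every homotopy minor of $X$ of dimension at most two embeds in $M$.
\end{thm}

Taking $X=f(C)$ gives the form of Dehn's lemma stated in the abstract. The same proof gives the following.

\begin{cor}\label{cor:fibres}
Let $X\to C$ be a map onto a $2$-complex all of whose fibres are connected and simply connected. If $X$ embeds in $M$, then so does $C$.
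\end{cor}

A map is an \emph{$\varepsilon$-map} if its fibres have diameter less than $\varepsilon$.

\begin{eg}
Theorem~\ref{thm:main} fails for $\R^4$. Segal, Skopenkov and Spie\.z \cite{SSS} constructed a $2$-complex $C$ that has $\varepsilon$-maps to $\R^4$ for all $\varepsilon>0$ but no embedding. Take such a map $f$ in general position, with $\varepsilon$ small. It identifies finitely many pairs of points, and the points of each pair lie in the interiors of faces with a common vertex. Reparametrise the faces so that each pair lies in the dual cell of its common vertex. Then $C$ is a homotopy minor of $f(C)\subseteq\R^4$.
\end{eg}

For \emph{locally $2$-connected} complexes, whose links are all $2$-connected graphs, we need no control over where the singularities lie. Choose a small closed disc $B_\sigma$ inside each face $\sigma$, and let $C^\circ$ be $C$ with the interiors of these discs removed. A map is \emph{nonsingular on} a set if it identifies no point of that set with another point of $C$. Our second main result is the following.

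\begin{thm}\label{thm:retract}
A locally $2$-connected simplicial $2$-complex $C$ embeds in $M$ if and only if there are maps $f\colon C\to M$ and $r\colon f(C^\circ)\to C^\circ$ so that:
\begin{enumerate}
\item $f$ is nonsingular on each disc $B_\sigma$; and
\item $r\circ f|_{C^\circ}$ is homotopic to the identity relative to the circles $\partial B_\sigma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:eps}
For every locally $2$-connected simplicial $2$-complex $C$ there is an $\varepsilon>0$ with the following property. If some $\varepsilon$-map $C\to M$ is injective on each face, then $C$ embeds in $M$.
\end{cor}

Whether $\varepsilon$-maps for all $\varepsilon$ force an embedding is a question going back to Marde\v si\'c and Segal \cite{MS}. We do not settle it for $\R^3$: our proof of Corollary~\ref{cor:eps} uses both the injectivity on faces and the connectivity of the links.

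All of these results follow from Theorem~\ref{thm:frame}, which says that a complex embeds as soon as it has a `frame'. A frame is like a thickening, except that vertices are represented by arbitrary $3$-manifolds and edges by arbitrary surfaces containing singular stars. We simplify these stars by changing the complex, in ways that can be undone on any embedding.

The pattern of these changes comes from Carmesin's stretching operations \cite{CarV} and from the algorithms of Fulek and T\'oth \cite{FT} and of Bl\"asius, Fink and Rutter \cite{BFR}. The additional work here is to perform them on singular objects inside a given $3$-manifold.

Section~\ref{sec:prelim} contains preliminaries, and Sections~\ref{sec:stars} and~\ref{sec:frames} introduce stars and frames. Each end of an edge in a frame is `bad' or `good', and these are treated in Sections~\ref{sec:bad} and~\ref{sec:good}. We prove Theorem~\ref{thm:frame} in Section~\ref{sec:proof} and deduce the main results in Section~\ref{sec:end}. For background on $3$-manifolds, including Dehn's lemma and the loop theorem \cite{Pap}, see Hempel's book \cite{Hem}.

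\section{Preliminaries: $3$-manifolds and zipping}\label{sec:prelim}

\subsection{Parity and products}
We write $\wt N$ for the universal cover of $N$. The following is standard.

\begin{lem}[Parity]\label{lem:parity}
Two closed curves in the boundary of a simply connected $3$-manifold have even intersection number.\qed
\end{lem}

We use the enclosing theorem of Jaco, Shalen and Johannson \cite{JS,Joh} in the following form. Let $N$ be compact and irreducible, and let $R\subseteq\partial N$ be a compact $\pi_1$-injective surface. Let $F$ be a compact connected orientable surface with $\chi(F)<0$. Suppose that a map $(F\times[0,1],F\times\{0,1\})\to(N,R)$ is $\pi_1$-injective and not homotopic, as a map of pairs, into $R$. Then it is homotopic, as a map of pairs, into an embedded interval bundle whose horizontal boundary is a $\pi_1$-injective subsurface of $R$.

\begin{lem}[Product]\label{lem:product}
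Let $N$ be a compact connected $3$-manifold. Let $F,F'\subseteq\partial N$ be disjoint compact connected $\pi_1$-injective surfaces with nonempty boundary and negative Euler characteristic. Suppose that lifts $\wt F,\wt F'\subseteq\wt N$ have the same stabiliser $S$, and that a homeomorphism $h\colon F\to F'$ has an $S$-equivariant lift $\wt h\colon\wt F\to\wt F'$. Then $N$ contains an embedded product $F\times[0,1]$ that meets $\partial N$ exactly in its ends $F$ and $F'$, and whose lifted fibres join each $x\in\wt F$ to $\wt h(x)$.
\end{lem}
\begin{proof}
Cut $N$ along spheres and cap off, so as to obtain irreducible pieces. The tree dual to the lifted spheres has trivial edge stabilisers, so $S$ fixes only one of its vertices. Hence $\wt F$ and $\wt F'$ lie in the same lifted piece, and we work in that piece.

Since $F$ is homotopy equivalent to a graph, there is an equivariant homotopy from the inclusion of $\wt F$ to $\wt h$. Apply the enclosing theorem to its projection, with $R=F\cup F'$. The resulting bundle meets both $F$ and $F'$, so it is a product. Its ends carry the whole of $\pi_1F$ and $\pi_1F'$, so after an isotopy they equal $F$ and $F'$. The homeomorphism between its ends has an equivariant lift $\wt F\to\wt F'$. It is therefore isotopic to $h$, and we absorb the isotopy into the product structure. Finally, push the vertical boundary into the interior, and isotope the capping balls off the product.
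\end{proof}

\subsection{Zipping}
Until Section~\ref{sec:end}, a \emph{complex} is a multigraph with faces attached along closed walks. The \emph{pages} of an edge are the sides of faces that run along it. The \emph{link} $L(v)$ has a \emph{node} for each end of an edge at $v$, and an edge for each corner of a face at $v$. We subdivide every edge of a link twice. Each page at a node $x$ then has its own neighbour of $x$, and so it belongs to a component of $L(v)-x$.

\begin{lem}[Splitting]\label{lem:split}
Let $C$ be embedded in $M$, and mark $k\geq1$ components of $L(v)$. Then $v$ can be split into $k$ vertices, each receiving whole components of $L(v)$ and exactly one marked component, so that the new complex embeds in $M$.
\end{lem}
\begin{proof}
The link lies on a small sphere around $v$. If $k\geq2$, then some circle on this sphere avoids the link and separates two marked components. Pull $v$ apart to the two sides of the cone over this circle, and repeat.
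\end{proof}

\begin{dfn}[Unzipping]
Let $e$ be an edge of $C$ from $v$ to $w$. An \emph{unzipping of $e$ at $v$} is a complex $C^*$ in which $e$ is replaced by edges $e_1,\dots,e_k$ with a common terminal vertex, and $v$ is replaced by their initial vertices, so that:
\begin{enumerate}
\item the initial nodes of the $e_i$ lie in pairwise distinct components of links; and
\item identifying $e_1,\dots,e_k$ gives back $C$.
\end{enumerate}
The initial vertices need not be distinct. We still call the terminal vertex $w$.
\end{dfn}

Given a set $U$ of nodes and another node $u$, a \emph{rung} is a connected subgraph that avoids $U\cup\{u\}$ and is left by exactly two edges, one to $U$ and one to $u$. The next lemma is a geometric form of an observation on plane bipartite graphs from \cite{BFR}.

\begin{lem}[Zipping]\label{lem:zip}
Let $C^*$ be an unzipping as above, and let $U$ be the set of terminal nodes of the $e_i$. Suppose that either:
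\begin{enumerate}
\item $v\neq w$, and $L(w)$ is a subdivision of a bipartite multigraph with $U$ as one side; or
\item some component of $L(w)$ consists of $U$, a node $u$ and rungs.
\end{enumerate}
If $C^*$ embeds in $M$, then so does $C$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:split}, we may assume that the initial vertices of the $e_i$ are distinct. Suppose that $k\geq2$. We first find two nodes of $U$ on a common face of the plane graph $L(w)$.

In case (ii), two rungs that are consecutive at $u$ lead to different nodes of $U$, and these nodes share a face. The same argument applies in case (i) if some node on the other side has two different neighbours in $U$. If there is no such node, discard the isolated nodes outside $U$. Each remaining component contains exactly one node of $U$, which lies on all of its cycles and hence on all of its faces. Some face of $L(w)$ is incident with two of these components, as required.

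Say that $e_1$ and $e_2$ end on a common face. Cone off an arc joining their nodes in this face, and extend the cone by thin fins along $e_1$ and $e_2$. This adds an embedded triangle bounded by $e_1$, $e_2$ and a new edge between their initial vertices. Collapse the triangle along segments parallel to the new edge. This identifies $e_1$ with $e_2$, and the result embeds by Theorem~\ref{thm:mel}. The hypothesis is preserved, so we are done by induction on $k$.
\end{proof}

\section{Stars}\label{sec:stars}

Let $F$ be a compact connected orientable surface with nonempty boundary, and with finitely many marked points on its boundary. A \emph{star} in $F$ is a family of paths from a common centre to the marked points, one for each. The paths may cross themselves and each other.

Realise $S=\pi_1F$ as a Fuchsian group acting on the closed hyperbolic disc $\D$, with limit set $\Lambda$, so that $F=(\D\setminus\Lambda)/S$. Every nontrivial element of $S$ has two fixed points on $\partial\D$. They cut $\partial\D$ into two open arcs, which we call its \emph{sides}. The components of $\partial\D\setminus\Lambda$ are the \emph{boundary lines}.

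A lift of the star has a finite set $T\subseteq\partial\D\setminus\Lambda$ of tips. This set determines the star up to homotopy relative to the marked points. In particular, we may draw the lift inside the convex hull $\conv T$.

Two disjoint subsets of $\partial\D$ are \emph{linked} if two points of one alternate with two points of the other.

\begin{dfn}[Complexity]
An element $\gamma\in S\setminus\{1\}$ is \emph{crossing} if $T$ and $\gamma T$ are linked, or equivalently, if their convex hulls meet. There are finitely many crossing elements. The star is \emph{crossed} if there is at least one. Its \emph{complexity} is the triple
\[
(\text{number of crossing elements},\ |T|,\ \operatorname{rank}S).
\]
We order complexities lexicographically.
\end{dfn}

An uncrossed star is homotopic to an embedded one, because $\conv T$ projects injectively.

\begin{obs}\label{obs:convex}
Suppose that a star is drawn in the projection of a compact convex polygon $P\subseteq\D\setminus\Lambda$, possibly degenerate, and that we replace $F$ by a regular neighbourhood of this projection. Then the number of crossing elements is at most the number of $\gamma\in S\setminus\{1\}$ with $P\cap\gamma P\neq\varnothing$.
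\end{obs}
\begin{proof}
Each set $P\cap\gamma P$ is connected. So it accounts for just one lift of $P$ meeting a given lift in the universal cover of the neighbourhood.
\end{proof}

To \emph{trim} $F$, replace it by a regular neighbourhood of the projection of $\conv T$, together with all complementary discs in the interior of $F$. This subsurface is $\pi_1$-injective and its Euler characteristic is at least $\chi(F)$. So trimming does not increase the complexity. After trimming, the union of the translates of $\conv T$ is connected, and so \emph{the crossing elements generate $S$}.

\section{Frames}\label{sec:frames}

\begin{dfn}[Frame]
A \emph{frame} for a complex $C$ in $M$ consists of the following.
\begin{enumerate}
\item Disjoint compact connected $3$-manifolds $N_v\subseteq M$, one for each vertex.
\item Disjoint products $F_e\times[0,1]\subseteq M$, one for each edge, where $F_e$ is a compact connected surface with nonempty boundary. The product meets $\bigcup N_v$ exactly in its two ends, which lie in the boundaries of the manifolds for the endvertices of $e$. We write $F_x$ for the end that corresponds to a node $x$.
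\item Disjoint discs $D_\sigma\subseteq M$, one for each face, meeting the pieces above exactly in $\partial D_\sigma$. This circle follows the attaching walk of $\sigma$. Each page is a segment $\{p\}\times[0,1]$ with $p\in\partial F_e$, and we mark $p$. Each corner is an arc in $\partial N_v$ whose interior avoids the surfaces $F_x$.
\item A star in each $F_e$.
\end{enumerate}
The stars and corners define a map $L(v)\to\partial N_v$. We require this map to be null-homotopic in $N_v$ on every component of $L(v)$.
\end{dfn}

We apply the words `crossed' and `complexity' to an edge by way of its star.

\begin{thm}\label{thm:frame}
A complex that has a frame in $M$ embeds in $M$.
\end{thm}

We begin with the case in which the classical Dehn's lemma suffices.

\begin{lem}\label{lem:base}
If $C$ has a frame in $M$ without crossed edges, then $C$ embeds in $M$.
\end{lem}
\begin{proof}
Make the stars embedded, so that each $L(v)$ is embedded in $\partial N_v$. Let $R$ be a regular neighbourhood in $\partial N_v$ of a component of $L(v)$. It lifts to $\wt N_v$, so it is planar by Lemma~\ref{lem:parity}. By Dehn's lemma and an innermost circle argument, the boundary curves of all such surfaces $R$ bound disjoint discs in $N_v$. A regular neighbourhood of $R$ together with all but one of its discs is a ball, and in this ball we cone off the component.

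As $N_v$ is connected, we can join the apices in $N_v$ by a tree of arcs that otherwise avoid the cones. If $L(v)$ is empty, we just choose a point of $N_v$. Now add the products of the stars with $[0,1]$ and the discs $D_\sigma$. Contracting the trees gives $C$, so Theorem~\ref{thm:mel} applies.
\end{proof}

\begin{dfn}[Good and bad]
Let $x$ be an end of a crossed edge, at a vertex $v$. We say that $x$ is \emph{good} if it is not a cutvertex of its component of $L(v)$ and $\pi_1F_x\to\pi_1N_v$ is injective. Otherwise $x$ is \emph{bad}.
\end{dfn}

An edge is \emph{simpler} than a crossed edge $e$ if it has smaller complexity. In particular, uncrossed edges are simpler than $e$.

\section{Bad ends}\label{sec:bad}

\begin{lem}\label{lem:bad}
Let $e$ be a crossed edge from $v$ to $w$ in a frame, whose initial end $x$ is bad. Suppose that $v\neq w$ or that $F_x$ is $\pi_1$-injective in $N_v$. Then some unzipping of $e$ at $v$ has a frame in which the new edges are simpler than $e$, and the other edges keep their surfaces and stars. If $F_x$ is $\pi_1$-injective, then each new edge has a page.
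\end{lem}
\begin{proof}
Compress $F_x$ into $N_v$ for as long as possible. We obtain a compression body $W\subseteq N_v$ bounded by $F_x$ and a possibly disconnected surface $F^-$ with the same boundary as $F_x$. Let $N^-$ be the closure of $N_v\setminus W$. Each component of $F^-$ is $\pi_1$-injective in $W$ and, by the loop theorem, in $N^-$. Hence $\wt N_v$ is a tree of simply connected lifts of $W$ and of the components of $N^-$. If $F_x$ is $\pi_1$-injective, then we simply take $W=F^-=F_x$ and $N^-=N_v$.

Partition the pages of $e$ into \emph{classes} according to the components of $L(v)-x$. Lift the component of $L(v)$ containing $x$ to $\wt N_v$. The tips of a class lie in one lift of $W$, as they are joined by the star. They also lie in one lift of a component of $N^-$, as they are joined in $L(v)-x$. So they lie on one lift of a component of $F^-$. Join them by a star in that lift. Its tip-to-tip paths are homotopic in $W$ to those of the old star.

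\begin{claim}
The stars of different classes can be drawn in disjoint subsurfaces of $F^-$.
\end{claim}
\begin{cproof}
Suppose that lifts of the stars of two different classes have linked tips. Then two tip-to-tip paths in these lifts have odd intersection number. Close them up by lifted paths of $L(v)-x$. The added paths come from different components of $L(v)-x$, so they are disjoint. This contradicts Lemma~\ref{lem:parity} in a lift of a component of $N^-$. Hence the convex hulls have disjoint projections, and we take regular neighbourhoods of these.
\end{cproof}

\begin{claim}
Each new star has smaller complexity than the old one.
\end{claim}
\begin{cproof}
Let $\delta$ be a crossing element of a new star in $F^-$, witnessed by two tip-to-tip paths. Close these up in $\partial\wt W$ using the corresponding paths of the old star. By Lemma~\ref{lem:parity}, the old paths have odd intersection number there too. So $\delta$ is the image in $\pi_1W$ of a crossing element of the old star. (If nothing was compressed, this is immediate.) With Observation~\ref{obs:convex}, the number of crossing elements does not increase.

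If there are at least two classes, then the number of tips decreases. Otherwise, as $x$ is bad, there was a compression, and the rank decreases once we trim in $F^-$.
\end{cproof}

If nothing was compressed, replace $F_e$ by the disjoint subsurfaces, and we are done.

Otherwise, absorb $F_e\times[0,1]$ and $W$ into $N_w$, and make the components of $N^-$ into vertices. Remove a bicollar of $F^-$ except over the chosen subsurfaces, which become the new edges. For each component of $N^-$ that meets no new edge, also keep the bicollar over a small disc, as an edge without pages. Every cycle in a new link at a component of $N^-$ is null-homotopic in $N_v$, and hence in $N^-$. Every cycle in the new link at $w$ is homotopic, in the enlarged $N_w$, to a closed walk in the old link. So we have a frame for an unzipping.
\end{proof}

\section{A detailed look at good ends}\label{sec:good}

\subsection{Overview}
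Suppose that Theorem~\ref{thm:frame} is false. Among all frames in $M$ for complexes that do not embed in $M$, choose one whose list of complexities of crossed edges, in decreasing order, is lexicographically least. Trim all of its surfaces. We keep this frame and its complex $C$ until the end of Section~\ref{sec:proof}. In this section we show that, at a good end of an edge of maximum complexity, the link is a bundle of rungs leading to a second copy of the same star.

Fix a good end $x$ of a crossed edge $e$, at a vertex $w$. Let $L$ be the component of $L(w)$ containing $x$, and fix a lift of $L$ to $\partial\wt N_w$. For each node $y$ of $L$, this selects a lift $\wt F_y$ of $F_y$, whose stabiliser we call $S_y$. Subdividing vertices have trivial stabiliser. Since $x$ is good, we may identify $\wt F_x$ with $\D\setminus\Lambda$ and $S_x$ with $S=\pi_1F_e$. We identify the pages of $e$ with the tips in $T$.

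Let $\Lcal$ be the union of the translates $\gamma(L-x)$ for $\gamma\in S$, in which $\gamma y=\delta y$ exactly when $\gamma^{-1}\delta\in S_y$. Every point of $ST$ is \emph{attached} to the vertex of $\Lcal$ that comes first on its corner.

\begin{lem}\label{lem:unlinked}
The sets of points attached to two disjoint connected subgraphs of $\Lcal$ are not linked.
\end{lem}
\begin{proof}
Disjoint paths in $\Lcal$ give disjoint arcs in $\partial\wt N_w$ that meet $\wt F_x$ only in their ends. Close them up in $\wt F_x$ and apply Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Poles}

\begin{lem}\label{lem:pole}
For every crossing element $\gamma$ there are a node $u\neq x$ fixed by $\gamma$ and tips $b,t\in T$ so that:
\begin{enumerate}
\item the points $b,\gamma b,t,\gamma t$ lie in this order on one side of $\gamma$; and
\item $b$ and $t$ belong to distinct components of $L-x-u$, and $\gamma$ fixes no vertex of either.
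\end{enumerate}
\end{lem}
\begin{proof}
Order each side of $\gamma$ in the direction of translation. If on each side all of $T$ preceded all of $\gamma T$, then these two sets would not be linked. So on some side the first point $b$ and the last point $t$ of $T$ satisfy (i).

Let $Q$ be the set of vertices of $L-x$ fixed by $\gamma$. Let $K_b$ and $K_t$ be the components of $L-x-Q$ to which $b$ and $t$ are attached. They are distinct, since otherwise $K_b$ and $\gamma K_b$ would contradict Lemma~\ref{lem:unlinked}. As $L-x$ is connected, both have neighbours in $Q$.

Let $u$ and $u'$ be any neighbours in $Q$ of $K_b$ and $K_t$, respectively. The subgraphs on $\{u\}\cup\langle\gamma\rangle K_b$ and $\{u'\}\cup\langle\gamma\rangle K_t$ are connected, and the orbits $\langle\gamma\rangle b$ and $\langle\gamma\rangle t$ are linked. So these subgraphs meet, which forces $u=u'$. Thus $u$ is the only neighbour in $Q$ of either component, and (ii) follows.
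\end{proof}

We call such a node $u$ a \emph{pole} of $\gamma$.

\begin{lem}\label{lem:onepole}
All crossing elements have the same pole $u$, and each component of $L-x-u$ has at most one page of $e$. In particular, $S\subseteq S_u$.
\end{lem}
\begin{proof}
Let $\gamma,u,b,t$ be as in Lemma~\ref{lem:pole}. Let $K$ be a component of $L-x-u$ whose set $A$ of pages is nonempty, and put $B=T\setminus A$. Then $B$ is nonempty as well.

Let $\hat K$ be the component of $SK\subseteq\Lcal$ containing $K$, and let $S_K$ be its stabiliser. The set of points attached to $\hat K$ is $\hat A=S_KA$. Let $H$ be the closed convex hull of $\hat A$. Lemma~\ref{lem:unlinked} has three consequences.
\begin{enumerate}[label=(\alph*)]
\item The set $B$ lies in one component $J$ of $\partial\D\setminus H$. Indeed, $L-x-K$ is connected and disjoint from $\hat K$.
\item For $\delta\in S\setminus S_K$ we have $\delta H\cap\conv T=\varnothing$. Indeed, $L-x$ is disjoint from $\delta\hat K$.
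\item If $A$ contains $b$ or $t$, then $\gamma\notin S_K$. Indeed, if $b\in A$, say, and $\gamma\in S_K$, then $\hat K$ and $\{u\}\cup\langle\gamma\rangle K_t$ are disjoint and have linked points.
\end{enumerate}

\begin{claim}\label{cl:stretch}
Suppose that $|A|\geq2$, or that the only point of $A$ is not an endpoint of $J$. Let $C^*$ be obtained by replacing $e$ with two parallel edges $e_A$ and $e_B$, which receive the pages $A$ and $B$ and bound a new face. Then $C^*$ has a frame in which the other edges are unchanged and:
\begin{enumerate}
\item $e_A$ has no more crossing elements than $e$ has in $S_K$; and
\item $e_B$ has no more crossing elements than $e$ has outside $\{\delta\in S_K:\delta J\neq J\}$.
\end{enumerate}
\end{claim}
\begin{cproof}
By hypothesis, the geodesic joining the endpoints of $J$ contains a point $z\in\conv T$ in the interior of $\D$. Put $P_A=\conv(A\cup\{z\})$ and $P_B=\conv(B\cup\{z\})$. Both lie in $\conv T$. Moreover $P_A\subseteq H$, while $P_B\setminus\{z\}$ lies in the open half-plane over $J$.

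Together with (b), this shows that $P_B$ meets the translates of $H$ only in $z$, and that no other translate of $P_B$ contains $z$. So the projections of $P_A$ and $P_B$ meet in a single point, near which $P_B$ projects injectively. Pull the corner of $P_B$ slightly back from $z$. The projections now have disjoint neighbourhoods $F_A$ and $F_B$, joined by a short arc $a$.

Use $F_A\times[0,1]$ and $F_B\times[0,1]$ for the new edges and $a\times[0,1]$ for the new face. Draw the stars in $P_A$ and $P_B$, with short tails to the ends of $a$. Paths between old tips keep their homotopy classes, so this is a frame.

The tails meet no other translates. By (b), only elements of $S_K$ can move $P_A$ to meet itself. An element of $S_K$ that moves $J$ takes $P_B$ to a disjoint set. Now (i) and (ii) follow from Observation~\ref{obs:convex}.
\end{cproof}

Collapsing the new face turns $C^*$ into $C$, so $C^*$ does not embed, by Theorem~\ref{thm:mel}. By minimality, $e_A$ and $e_B$ cannot both be simpler than $e$.

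Suppose that $|A|\geq2$. Neither new edge has more crossing elements than $e$, and $e_B$ has fewer pages. If $|B|\geq2$, then $e_A$ also has fewer pages. If $|B|=1$, then $A$ contains $b$ or $t$, and so $e_A$ has fewer crossing elements by (c). This is a contradiction. Hence, for every pole $u$, each component of $L-x-u$ has at most one page.

Now suppose that a crossing element $\delta$ has a pole $u'\neq u$, and take for $K$ the component of $L-x-u$ containing $u'$. The pages outside $K$ all belong to one component of $L-x-u'$. Hence $T=\{b,t\}$ and $|A|=|B|=1$. We have $\delta\in S_K$, because $\delta$ fixes $u'$.

By Lemma~\ref{lem:pole}(i) for $\delta$, the arc $J$ lies between two consecutive points of $\langle\delta\rangle A$, neither of which is the point of $A$. So Claim~\ref{cl:stretch} applies, and $\delta J\neq J$. Then $e_A$ loses $\gamma$ and $e_B$ loses $\delta$, which is again a contradiction.

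Finally, $S\subseteq S_u$ because the crossing elements generate $S$.
\end{proof}

\subsection{Edges of maximum complexity}

\begin{lem}\label{lem:window}
Suppose that $e$ has maximum complexity, and let $u$ be the common pole. Then:
\begin{enumerate}
\item $u$ is a good end of an edge of maximum complexity, and $S_u=S$;
\item $L$ consists of $x$, $u$ and one rung $K_p$ for each $p\in T$; and
\item there is a homeomorphism $h\colon F_x\to F_u$ with an $S$-equivariant lift that takes each $p\in T$ to the tip $p'\in\wt F_u$ of its rung. It reverses the orientations inherited from $\partial N_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma$ be a crossing element, with $b$ and $t$ as in Lemma~\ref{lem:pole}. Take a cycle of $L$ that passes through $x$, the component of $b$, the node $u$ and the component of $t$. Its lift meets its $\gamma$-translate only in $\wt F_x$ and $\wt F_u$. The intersection number in $\wt F_x$ is odd, and hence so is that in $\wt F_u$. Therefore $\gamma$ is the image under $\pi_1F_u\to S_u$ of a crossing element of the star in $F_u$.

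So that star has at least as many crossing elements as $e$. By Lemma~\ref{lem:onepole}, it also has at least as many tips. By maximality, both numbers are equal and $\operatorname{rank}\pi_1F_u\leq\operatorname{rank}S$. Equality of the numbers of tips gives (ii). Equality of the numbers of crossing elements gives $S_u=S$, since $F_u$ is trimmed. Thus $\pi_1F_u$ surjects onto a free group of at least the same rank, and this surjection is an isomorphism. This proves (i). The situation is now symmetric in $x$ and $u$.

Call $p\in T$ \emph{exceptional} if some $\gamma\in S\setminus\{1\}$ fixes a vertex of $K_p$.

\begin{claim}\label{cl:lonely}
In that case, $\gamma$ preserves the boundary line containing $p$, and this line contains no point of $Sq$ for $q\in T\setminus\{p\}$.
\end{claim}
\begin{cproof}
The subgraph $\langle\gamma\rangle K_p$ is connected. It is disjoint from the connected subgraph on $\{u\}\cup\langle\gamma\rangle\delta K_q$ for all $\delta\in S$ and $q\neq p$. By Lemma~\ref{lem:unlinked}, the side of $\gamma$ containing $p$ contains no point of $Sq$. Since $Sq$ accumulates at every point of $\Lambda$, this side is a boundary line.
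\end{cproof}

\begin{claim}
The bijection $\gamma p\mapsto\gamma p'$ reverses the cyclic order.
\end{claim}
\begin{cproof}
Consider three points whose translated rungs are pairwise disjoint. Then the discs $\wt F_x$ and $\wt F_u$ are joined by three disjoint arcs. Their ends have opposite cyclic orders, since otherwise a neighbourhood would contain two closed curves that cross once. By Claim~\ref{cl:lonely}, this covers every triple that does not have two points on a translate of the boundary line of an exceptional tip.

Let $p$ be exceptional, and let $I$ and $I'$ be the boundary lines containing $p$ and $p'$. By Claim~\ref{cl:lonely} and symmetry, they have the same stabiliser $\langle\zeta\rangle$, and the tips on them form the orbits $\langle\zeta\rangle p$ and $\langle\zeta\rangle p'$. It remains to show that $\zeta$ moves $I$ and $I'$ in opposite senses.

Choose $q\in T\setminus\{p\}$. The rungs $K_q$ and $\zeta K_q$ are disjoint. Otherwise Claim~\ref{cl:lonely} would make $F_e$ an annulus with one marked point on each boundary component, and $e$ would be uncrossed. So the triple $(p,q,\zeta q)$ is reversed. As $p$ and $q$ lie on different sides of $\zeta$, and so do $p'$ and $q'$, this gives the required conclusion.
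\end{cproof}

The bijection extends to an equivariant homeomorphism of the two circles. Indeed, the tips accumulate at every limit point. A boundary line without tips is a side of an element of $S$, and the corresponding side in the other circle has no tips either. On the remaining intervals we extend one orbit at a time. The Douady--Earle extension \cite{DE} gives an equivariant homeomorphism of the discs, which descends to $h$. We make $h$ piecewise linear by an isotopy.
\end{proof}

We say that $x$ and $u$ are \emph{partners}. By (iii), the star in $F_u$ is homotopic to the image under $h$ of the star in $F_x$.

\begin{obs}\label{obs:transport}
If we replace the star in $F_x$ by any star with the same marked points, and the star in $F_u$ by its image under $h$, then $L$ remains null-homotopic in $N_w$.
\end{obs}
\begin{proof}
The new stars have lifts with tips $\gamma_pp$ and $\gamma_pp'$ for some $\gamma_p\in S$. The rungs $\gamma_pK_p$ complete these to a lift of $L$.
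\end{proof}

\section{Proof of Theorem~\ref{thm:frame}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
We continue with the minimal counterexample from Section~\ref{sec:good}. By Lemma~\ref{lem:base}, it has a crossed edge. By Lemma~\ref{lem:window}, partnership arranges the edges of maximum complexity into chains, each of which is closed or finishes at two bad ends. Choose a chain. Its surfaces are all homeomorphic to one surface $F$, which is not a disc. There are four cases.

\smallskip
\textbf{Case 1.} The chain is a single edge $e$ with two bad ends.

Subdivide $e$ by a vertex $m$, with $N_m=F_e\times[\frac13,\frac23]$. Apply Lemma~\ref{lem:bad} to each half in turn, unzipping towards $m$. If $e$ was a loop, then its second end is still bad after the first step. All new edges are simpler than $e$, so the resulting complex embeds by minimality. After each step, $L(m)$ is a subdivided bipartite multigraph whose sides come from the two halves. Two applications of Lemma~\ref{lem:zip}(i) show that $C$ embeds, a contradiction.

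\smallskip
\textbf{Case 2.} The chain is not closed, has at least two edges, and $\chi(F)<0$.

Let $e$ be its first edge, with good end $x$ at $w$ and partner $u$. By Lemmas~\ref{lem:window} and~\ref{lem:product}, there is a product $\Pi=F\times[0,1]$ in $N_w$ between $F_x$ and $F_u$. For each $p\in T$, its fibre at $p$ is homotopic to a path along the rung $K_p$.

Enlarge $\Pi$ slightly and make it a vertex $m$. Make the components of the rest of $N_w$ into vertices too. Separate them from $\Pi$ by removing a bicollar of the vertical annuli, except over a thin rectangle around the fibre at each $p$. These rectangles give uncrossed edges $e_p$ with two pages. Join any component that meets no $e_p$ to $m$ by an edge without pages.

Call the new complex $C'$. Its link at $m$ consists of $x$ and $u$, paths between them, and isolated nodes. Its cycles are null-homotopic in $\Pi$. Each rung $K_p$ and the other node of $e_p$ form a component of another link. Its cycles are null-homotopic in $N_w$, and hence in their own piece, since the vertical annuli are $\pi_1$-injective. The same holds for the other components of $L(w)$. So $C'$ has a frame.

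The other end of $e$ is still bad, and it is not at $m$. Unzip $e$ there by Lemma~\ref{lem:bad}. The result embeds by minimality, and so $C'$ embeds by Lemma~\ref{lem:zip}(i). By Lemma~\ref{lem:split}, we may split vertices so that the edges that we added at $m$ lead to distinct vertices. Contracting these edges gives an embedding of $C$, a contradiction.

\smallskip
\textbf{Case 3.} The chain is not closed, has at least two edges, and $F$ is an annulus.

Suppose first that the annulus at one of the two bad ends is $\pi_1$-injective. Unzip its edge there by Lemma~\ref{lem:bad}. The result embeds by minimality. Every new edge has a page, so Lemma~\ref{lem:window}(ii) gives the hypothesis of Lemma~\ref{lem:zip}(ii). This remains true if the bad end lies in one of the rungs: a path through that rung lies on a cycle, so unzipping does not break it. Hence $C$ embeds, a contradiction.

Otherwise, by the loop theorem, the core of the annulus is null-homotopic at both bad ends. Then the choice of star at these ends does not affect the frame condition. Choose an embedded star for the first edge, and carry it along the chain by the homeomorphisms $h$. By Observation~\ref{obs:transport}, this gives a frame for $C$ in which the chain is uncrossed. This contradicts minimality.

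\smallskip
\textbf{Case 4.} The chain is closed.

Composing the homeomorphisms $h$ around the chain gives a homeomorphism $\varphi$ of $F$ that preserves the star up to homotopy. It preserves the orientation, since each $h$ and each passage along an edge reverses the boundary orientation. Let $\wt\varphi$ be a lift that preserves $T$. It permutes the finitely many crossing elements by conjugation, and these generate $S$. So some power of $\wt\varphi$ commutes with $S$ and fixes $ST$ pointwise. Thus $\varphi$ has finite order up to isotopy fixing the marked points.

Remove the marked points and the unmarked boundary components from $F$. What remains has a hyperbolic metric of finite area with geodesic boundary. Every finite group of mapping classes of a hyperbolic surface of finite area is realised by isometries of some such metric \cite{Ker}. Applying this to the double, with the reflection included in the group, we may assume that $\varphi$ is an isometry. We absorb the required isotopy into the last homeomorphism $h$.

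Now $\wt\varphi$ is an orientation-preserving isometry of finite order. Hence $\varphi$ fixes an interior point $o$ of $F$, and $\langle\varphi\rangle$ acts freely on the marked points. In the surface $F/\langle\varphi\rangle$, choose an embedded star from the image of $o$ to the images of the marked points that avoids all other branch points. Its preimage is an embedded $\varphi$-invariant star in $F$. Carry it around the chain. By Observation~\ref{obs:transport}, we obtain a frame for $C$ in which the chain is uncrossed. This final contradiction completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

In this section, $C$ is simplicial and $\Gamma$ is its $1$-skeleton. Let $\rho\colon C^\circ\to\Gamma$ be the radial retraction. The preimage under $\rho$ of an interior point of an edge is a star. One such star for each edge cuts $C^\circ$ into cones over the links.

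All of our frames come from the following construction. Let $Y\subseteq M$ be a compact polyhedron with a map $g\colon Y\to\Gamma$. Let $D_\sigma\subseteq M$ be disjoint discs with $D_\sigma\cap Y=\partial D_\sigma$, so that $g$ maps $\partial D_\sigma$ homeomorphically onto $\partial\sigma$. Take a regular neighbourhood $N$ of $Y$ that meets each disc in a collar. Extend $g$ to $N$ by a retraction that collapses these collars, and remove the collars from the discs. For a generic point $t_e$ of each edge $e$, the set $g^{-1}(t_e)$ is a bicollared surface in $N$.

\begin{obs}\label{obs:build}
Suppose that each $g^{-1}(t_e)$ contains a star whose tips are its intersections with the discs. Suppose also that each resulting map of a link is null-homotopic in one piece of $N$ cut along these surfaces. Then $C$ has a frame, and so it embeds in $M$.
\end{obs}
\begin{proof}
Keep the pieces containing the links, and the bicollars of the surface components containing the stars. For an edge without pages, keep only the bicollar of a disc. Apply Theorem~\ref{thm:frame}.
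\end{proof}

\subsection{Homotopy minors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\colon C\to M$ give disjoint images to distinct dual cells. We first make $f$ nonsingular near the barycentre of each face.

No other point has the same image as this barycentre. So there is a small ball $O$ around the image whose preimage is a disc, and on this disc $f$ is the cone over a map from a circle to $\partial O$. The dual cells of the three edges cut the circle into three arcs. Their images are connected graphs $K_1,K_2,K_3\subseteq\partial O$. These graphs meet only in the images of the three cut points, which are leaves of them.

Add to each $K_i$ all of its faces except the one that contains the other two graphs. This gives three contractible sets that still meet only in the same points. Within its set, homotope each arc to a simple arc, keeping it fixed near its ends. Perform these homotopies on concentric spheres in $O$. The new map still gives disjoint images to distinct dual cells, and it is nonsingular on a disc $B_\sigma$ around each barycentre.

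Put $Y=f(C^\circ)$ and $D_\sigma=f(B_\sigma)$. Let $Z_e$ be the part of the dual cell of $e$ in $C^\circ$. Triangulate $Y$ so that the disjoint sets $f(Z_e)$ are full subcomplexes and no simplex meets two of them. Send each vertex in $f(Z_e)$ to the midpoint of $e$, and each vertex in the image of the dual cell of a vertex $v$ to $v$. Extend linearly to $g\colon Y\to\Gamma$.

The preimage of the midpoint of $e$ under $g\circ f$ is $Z_e$. So for $t_e$ close to the midpoint, the preimage of $t_e$ is a parallel copy of $Z_e$. The map $f$ on these copies gives the stars, and on the cones between them it gives the null-homotopies. Observation~\ref{obs:build} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibres}]
Let $p\colon X\to C$ be the given map, with $X\subseteq M$. Each face contains a disc that is the homeomorphic image of a disc $D_\sigma\subseteq X$, and we take this as $B_\sigma$. Put $Y=p^{-1}(C^\circ)$ and $g=\rho\circ p$.

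By Smale's theorem \cite{Sma}, a surjective map of compact polyhedra with connected and simply connected polyhedral fibres induces bijections on $\pi_0$ and $\pi_1$. So the preimages of the stars are connected and the preimages of the cones are simply connected. Observation~\ref{obs:build} applies.
\end{proof}

\subsection{Locally $2$-connected complexes}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
An embedding and its inverse satisfy (i) and (ii). For the converse, note that different components of $C$ have disjoint images. So we may assume that $C$ is connected, replacing $M$ by a neighbourhood of its image.

Put $Y=f(C^\circ)$, $D_\sigma=f(B_\sigma)$ and $g=\rho\circ r$, and form $N$ as above. By the loop theorem, we can compress the surfaces $g^{-1}(t_e)$ until all their components are $\pi_1$-injective. As $\Gamma$ is aspherical, this is achieved by a homotopy of $g$ relative to $\partial N$.

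Let $\mathcal T$ be the tree dual to the lifted surfaces in $\wt N$. The group $G=\pi_1C^\circ=\pi_1\Gamma$ acts on $\mathcal T$ through $f$. By (ii), the map $g$ induces a $G$-equivariant morphism $\mathcal T\to\wt\Gamma$. So $G$ acts freely, and $\mathcal T/G\to\Gamma$ induces an isomorphism on $\pi_1$. Each circle $\partial B_\sigma$ gives a closed walk in $\mathcal T/G$ that maps isomorphically onto $\partial\sigma$.

\begin{claim}
The union of these closed walks maps isomorphically onto $\Gamma$.
\end{claim}
\begin{cproof}
Take a finite connected subgraph $\Gamma_0$ of $\mathcal T/G$ that contains the walks and carries the fundamental group. By Stallings \cite{Sta}, the map $\Gamma_0\to\Gamma$ is a sequence of folds $\Gamma_i\to\Gamma_{i+1}$ followed by an immersion. Since it induces an isomorphism on $\pi_1$, the immersion is injective. For the same reason, each fold identifies two edges with a common initial vertex and distinct terminal vertices $v_1$ and $v_2$.

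We show by backwards induction that the union of the walks in $\Gamma_i$ maps injectively to $\Gamma$. Suppose that this holds for $\Gamma_{i+1}$, and that the walks in $\Gamma_i$ visit both $v_1$ and $v_2$. The corners at $v_1$ and those at $v_2$ then partition the edges of a link of $C$ into two nonempty sets that share at most one node, namely the folded edge. This contradicts $2$-connectivity. So the walks miss one of the two vertices, and the fold is injective on their union.
\end{cproof}

Hence $\mathcal T$ contains an invariant copy of $\wt\Gamma$ containing all the lifted walks. For an edge of this copy, the lifted circles through it all cross one lifted surface component. Join their crossing points by a star in that component, choosing the stars equivariantly. Each link then lifts to the piece of $\wt N$ at a vertex of the copy, and this piece is simply connected. Observation~\ref{obs:build} applies.
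\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
For small $\varepsilon$, an $\varepsilon$-map $f$ that is injective on faces is nonsingular on the discs $B_\sigma$. Embed $C^\circ$ in a Euclidean space and fix a neighbourhood retraction onto it. On a fine triangulation of $f(C^\circ)$, send each vertex to one of its preimages, extend linearly, and retract. If $\varepsilon$ is small enough in terms of $C$, this defines a map $r$ so that $r\circ f$ fixes the circles $\partial B_\sigma$ and is close to the identity. Retracting the straight-line homotopy gives (ii) of Theorem~\ref{thm:retract}.
\end{proof}

\end{document}
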